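\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\nFold}{\mathbf{nFoldCat}}
\newcommand{\Ch}{\mathbf{Ch}_n}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\hD}{\widehat{\mathbb{D}}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\co}{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
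\numberwithin{equation}{section}

\begin{document}

\title[Subdivisions and $n$-fold Categories]{The Number of Subdivisions in the Thomason Theorem for $n$-fold Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thomason theorem of Fiore and Paoli concerns an adjunction between simplicial sets and $n$-fold categories that involves two barycentric subdivisions. We allow $k$ subdivisions and find, for every $n$, the exact range of each conclusion of their theorem. The transferred model structure exists precisely for $k\geq 2$, and we prove that it is proper. The other two conclusions survive with a single subdivision: the unit and counit are then weak equivalences if and only if $n\geq 2$, and the adjunction is a Quillen equivalence for some model structure on $n$-fold categories if and only if $n\geq 3$. All three conclusions fail for $k=0$.
\end{abstract}

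\maketitle
\tableofcontents

\section{Introduction}

An $n$-fold category has $n$ directions of composition, and the diagonal of its $n$-fold nerve gives it a homotopy type. This paper asks how much barycentric subdivision is needed to pass back from simplicial sets to $n$-fold categories. For $k\geq0$ consider the adjunction
\begin{equation}\label{adjunction}
\xymatrix@C=9pc{\SSet \ar@{}[r]|{\perp} \ar@/^1pc/[r]^-{F_k\,=\,c^n\delta_!\Sd^k} & \ar@/^1pc/[l]^-{G_k\,=\,\Ex^k\delta^*N^n} \nFold,}
\end{equation}
where $c^n\dashv N^n$ is the nerve adjunction and $\delta^*$ is the diagonal. For $k=2$, Fiore and Paoli \cite[Theorem 9.28]{FP} state three conclusions: the model structure of $\SSet$ transfers along \eqref{adjunction}, the adjunction is a Quillen equivalence, and its unit and counit are weak equivalences. Our main result, Theorem \ref{summary}, decides each of these for every pair $(n,k)$. They have three different ranges.
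\begin{center}
\medskip
\begin{tabular}{l|c|c|c}
 & $k=0$ & $k=1$ & $k\geq2$\\ \hline
the model structure transfers & never & never & all $n$\\
Quillen equivalence for some structure & never & $n\geq3$ & all $n$\\
unit and counit are weak equivalences & never & $n\geq2$ & all $n$
\end{tabular}
\medskip
\end{center}
The model structures that we obtain are proper and combinatorial. In particular the Fiore--Paoli structure is proper. For $k=1$ and $n\geq3$, the weak equivalences of the model structure are not the diagonal ones, and we show that they cannot be. The last row of the table always refers to diagonal weak equivalences.

The case $n=1$ is classical. Thomason \cite{Th} constructed a proper model structure on $\Cat$ from $c\Sd^2$; see \cite{Ci} for a correction. Fritsch and Latch \cite{FL} proved that $c\Sd^2$ is a homotopy inverse of the nerve. The functor $c\Sd$ is not, since it turns $\Delta[m]/\partial\Delta[m]$ into a single arrow for $m\geq2$. Moreover $\Ex N\bfC$ is a Kan complex only when $\bfC$ has a calculus of fractions, and $N\bfC$ is then a $1$-type; see Latch--Thomason--Wilson \cite{LTW} and Beke \cite{Be}. The middle column of the table says that a second direction removes the first defect and a third direction removes the second.

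The higher dimensional results that we know of also use at least two subdivisions. Ara and Maltsiniotis \cite{AM} proved an abstract Thomason theorem and applied it to strict $2$-categories. Their conjecture for all strict globular $n$-categories is proved in \cite{OA}, again with $\Sd^2$. Guetta and Moser \cite{GM} showed that a model structure of Fiore--Paoli--Pronk on double categories is left proper and models simplicial spaces. One of its localizations models spaces, with different generating cofibrations from those of \cite{FP}. Matsushita \cite{Ma} transferred a model structure to graphs using $\Sd^3$.

There are three positive arguments. For $k\geq2$ we follow Thomason's division of a cell into a collar and an interior, but retract the collar one element at a time. This also repairs a step in \cite{FP}; see Remark \ref{gap}. For $k=1$ there is no collar, and some pushouts have the wrong homotopy type. To treat the unit we therefore compute $c^n\delta_!\Sd X$ directly. For the Quillen equivalence we work first in the full subcategory of chamber systems, where one subdivision gives correct pushouts once $n\geq3$.

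Section \ref{sec:prelim} fixes notation and records a transfer criterion. Section \ref{sec:proper} treats $k\geq2$. Section \ref{sec:unit} proves the result on the unit and counit for $k=1$ (Theorem \ref{unit}), and Section \ref{sec:chamber} constructs the Quillen equivalence for $k=1$ (Theorem \ref{QE}). Section \ref{sec:sharp} proves the negative entries of the table and assembles the main theorem.

\section{$n$-Fold Categories and Flat Morphisms}\label{sec:prelim}

We begin with the description of $n$-fold categories as multisimplicial sets, two facts about their colimits, and the form of the transfer argument that will be used twice.

Write $\SSet^n$ for the category of presheaves on $\Delta^{\times n}$. The elements of such a presheaf $Y$ are called \emph{arrays}, and those of degree $(0,\dots,0)$ are its \emph{vertices}. When one direction is singled out we write it first. Thus $Y_{\bullet,q}$ is the simplicial set obtained by fixing a degree $q$ in the other $n-1$ directions. The functor $N^n$ identifies $\nFold$ with the full subcategory of those $Y$ for which every $Y_{\bullet,q}$, in every direction, is the nerve of a category. We suppress $N$ and $N^n$ from now on. In an $n$-fold category, compatible arrays on the blocks of a subdivided grid glue to a unique array on the whole grid. The subcategory $\nFold$ has reflector $c^n$, is closed under filtered colimits, and is cartesian closed \cite{EE}. The symbol $\boxtimes$ denotes the external product.

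Unless stated otherwise, a morphism of $\SSet^n$ is a \emph{weak equivalence}, and a square is a \emph{homotopy pushout}, if this holds after applying $\delta^*$. We use the following standard facts, along with the Gluing Lemma for simplicial sets. A morphism is a weak equivalence if, for one fixed direction, it is a weak equivalence on each $Y_{\bullet,q}$ \cite[IV.1]{GJ}. Hence a square with a monomorphic leg is a homotopy pushout if it is so on each $Y_{\bullet,q}$. The natural maps $X\to\Ex X$, $X\to\Ex\Sd X$ and $X\to\delta^*\delta_!X$ are weak equivalences; for the last one see \cite[Lemma 9.33]{FP}.

\begin{lem}\label{colimits}
\begin{enumerate}
\item For $Y\in\SSet^n$, the category $(c^nY)_{\bullet,0}$ is the fundamental category $c(Y_{\bullet,0})$. In particular, $Y$ and $c^nY$ have the same vertices.
\item The functor $\nFold/[1]^{\boxtimes n}\to\nFold$ that takes the fibre over $(1,\dots,1)$ preserves colimits.
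\end{enumerate}
\end{lem}
\begin{proof}
(i) The functor $Y\mapsto Y_{\bullet,0}$ has a right adjoint. Its value on $K$ has as arrays of degree $(l,q)$ the families of $l$-simplices of $K$ indexed by the points of the $q$-grid. This right adjoint takes categories to $n$-fold categories, so both sides have the same functors into any category.

(ii) A right adjoint sends $\bbE$ to the following object. An array consists of monotone maps $t_i\co[p_i]\to[1]$, together with an array of $\bbE$ on the grid $\prod_it_i^{-1}(1)$ if this grid is nonempty. In each direction we get a disjoint union of copies of $[1]$ and of categories $\bbE_{\bullet,q}$ with an initial object adjoined. So it is an $n$-fold category.
\end{proof}

\begin{notation}\label{D}
Let $P$ be a poset. An array of $P^{\boxtimes n}$ is an $n$-tuple of weakly increasing sequences in $P$, whose terms we call its \emph{entries}. Let $\bbD P\subseteq P^{\boxtimes n}$ consist of the arrays whose entries form a chain. This is the full $n$-fold subcategory on the tuples of pairwise comparable elements. We write $\bfP[m]$ for the poset of nonempty subsets of $[m]$, so that $\Sd\Delta[m]=\bfP[m]$.
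\end{notation}

Let $K$ be a simplicial subset of $P$. Every array of $\delta_!K$ has a unique representative consisting of a nondegenerate $m$-simplex of $K$ and $n$ jointly surjective maps $[p_i]\to[m]$. Hence $\delta_!K$ is the subobject of $\bbD P$ of arrays whose entries span a simplex of $K$. In particular
\begin{equation}\label{deltaP}
c^n\delta_!P=\delta_!P=\bbD P,
\end{equation}
in agreement with the description in \cite[Section 7]{FP}.

\begin{defn}
Let $\bfC$ be a full reflective subcategory of $\SSet^n$ that contains $\emptyset$ and is closed under filtered colimits. A morphism of $\bfC$ is \emph{flat in $\bfC$} if every pushout square along it, formed in $\bfC$, is a homotopy pushout.
\end{defn}

These are the $\delta^*$-cofibrations of \cite[Section 1]{AM}. They are closed under pushouts, transfinite composites and retracts. The next criterion is a variant of the abstract Thomason theorem of that paper.

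\begin{prop}\label{transfer}
Let $\bfC$ be as above, with reflector $\ell$, and put $F=\ell\delta_!\Sd^k$ and $G=\Ex^k\delta^*$. Suppose that for all $m\geq0$ the object $F\Delta[m]$ is weakly contractible and $F\partial\Delta[m]\to F\Delta[m]$ is flat in $\bfC$. Then $\bfC$ has a proper combinatorial model structure whose weak equivalences and fibrations are created by $G$. The adjunction $F\dashv G$ is a Quillen equivalence, and its unit and counit are weak equivalences.
\end{prop}
\begin{proof}
The category $\bfC$ is locally finitely presentable, and $F$ takes every monomorphism to a flat morphism. The map $\Sd^kX\to\delta^*FX$ is a weak equivalence for $X=\emptyset$ and $X=\Delta[m]$. By flatness and the Gluing Lemma it is one for all finite $X$, using induction on the dimension and on the number of cells. Passing to filtered colimits gives all $X$. So the unit is a weak equivalence. The triangle identity shows the same for the counit, because $G$ reflects weak equivalences.

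It follows that $F$ takes horn inclusions to flat weak equivalences. Their pushouts, and transfinite composites of those, are weak equivalences. Kan's transfer theorem \cite[11.3.2]{Hi} now gives the model structure. It is left proper because cofibrations are flat, and right proper because $G$ preserves pullbacks. As $G$ creates weak equivalences and the unit is a weak equivalence, we have a Quillen equivalence.
\end{proof}

\section{Properness of the Thomason Structure on $\nFold$}\label{sec:proper}

The goal of this section is to verify the flatness hypothesis of Proposition \ref{transfer} for $k\geq2$. The basic step is the removal of a beat point in the sense of Stong \cite{St}.

\begin{lem}\label{beat}
Let $w$ be an element of a poset $P$ such that $\{a\mid a<w\}$ has a greatest element $e$. Then every pushout of $\bbD(P\setminus\{w\})\to\bbD P$ in $\nFold$ is a weak equivalence.
\end{lem}
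\begin{proof}
Define a monotone map $h\co P\times[1]\to P$ by $h(w,0)=e$ and $h(a,i)=a$ otherwise. If a chain contains $w$, it remains a chain when $e$ is added. Therefore $h^{\boxtimes n}$ restricts to
\[\bbD P\times[1]^{\boxtimes n}\longrightarrow\bbD P.\]
This map is the projection on $\bbD(P\setminus\{w\})$, the identity at $(1,\dots,1)$, and a retraction onto $\bbD(P\setminus\{w\})$ at $(0,\dots,0)$. By cartesian closure, every pushout $\bbB\to\bbB'$ inherits a map $\bbB'\times[1]^{\boxtimes n}\to\bbB'$ with the same three properties. Apply $\delta^*$ and restrict along the diagonal $\Delta[1]\to\Delta[1]^n$ to obtain a deformation retraction.
\end{proof}

\begin{prop}\label{dwyer}
Let $A$ be a down-closed subposet of a finite poset $P$. Suppose that for each $w\in P\setminus A$ the set $\{a\in A\mid a<w\}$ is empty or has a greatest element. Then $\bbD A\to\bbD P$ is flat in $\nFold$.
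\end{prop}
\begin{proof}
Let $V$ be the up-closure of $A$, and put $U=P\setminus A$ and $W=V\cap U$. Given $\bbD A\to\bbB$, form the pushout $\bbQ=\bbB\amalg_{\bbD A}\bbD V$ in $\nFold$. A minimal element of $W$ satisfies the hypothesis of Lemma \ref{beat} in $V$. Removing such elements in turn, we see that $\bbD A\to\bbD V$ and $\bbB\to\bbQ$ are weak equivalences. So the square defining $\bbQ$ is a homotopy pushout.

A chain in $P$ lies in $V$ if it meets $A$, and in $U$ otherwise. Hence we have an equality of pushouts formed in $\SSet^n$,
\[\bbQ':=\bbQ\amalg_{\bbD V}\bbD P=\bbQ\amalg_{\bbD W}\bbD U.\]
These are homotopy pushouts. It remains to see that $\bbQ'$ is an $n$-fold category, since it is then also the pushout in $\nFold$.

The characteristic function of $U$ induces $\bbQ\to[1]^{\boxtimes n}$, constant at $(0,\dots,0)$ on $\bbB$. By Lemma \ref{colimits}(ii), its fibre over $(1,\dots,1)$ is $\bbD W$. Thus an array of $\bbQ$ lies in $\bbD W$ as soon as its first vertex does. The same is true in $\bbD U$, since $W$ is up-closed in $U$. Consequently a composable string of edges of $\bbQ'_{\bullet,q}$ lies entirely in whichever of $\bbQ$ and $\bbD U$ contains its first object, and it spans a unique simplex.
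\end{proof}

\begin{rmk}\label{gap}
The proof of \cite[Lemma 8.3]{FP} treats all of $V$ at once. It uses the retraction $r\co V\to A$ and the $n$-th external power of the transformation $r\Rightarrow1_V$. For $n\geq2$ this power need not take values in $\bbD V$. For example, let $A$ and $P$ be the face posets of $\Sd\Lambda^1[2]$ and $\Sd\Delta[2]$, and take
\[w_1=(\{1\},\{0,1,2\}),\qquad w_2=(\{1\},\{0,1\},\{0,1,2\}).\]
Then $w_1<w_2$, but $rw_2=(\{1\},\{0,1\})$ is not comparable with $w_1$. For $n=2$, the square assigned to the object $(w_1,w_2)$ has the corner $(w_1,rw_2)$ outside $\bbD V$. Proposition \ref{dwyer} supplies the weak equivalence needed there, and we do not use that lemma.
\end{rmk}

\begin{thm}\label{proper}
For $n\geq1$ and $k\geq2$, the category $\nFold$ has a proper combinatorial model structure whose weak equivalences and fibrations are created by $G_k$. The adjunction \eqref{adjunction} is a Quillen equivalence, and its unit and counit are weak equivalences.
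\end{thm}
\begin{proof}
Let $A\subseteq P$ be the face posets of the simplicial complexes $\Sd^{k-1}\partial\Delta[m]\subseteq\Sd^{k-1}\Delta[m]$. By \eqref{deltaP}, the map $F_k\partial\Delta[m]\to F_k\Delta[m]$ is $\bbD A\to\bbD P$, and $\delta^*\bbD P\simeq P$ is contractible. Since $k\geq2$, the subcomplex is full. So a simplex that meets it has a greatest face in it. Propositions \ref{dwyer} and \ref{transfer} apply.
\end{proof}

\section{Unit and Counit for a Single Subdivision}\label{sec:unit}

Throughout this section $n\geq2$, and $X$ is an arbitrary simplicial set. We put
\[Y=\delta_!\Sd X,\qquad \bbF=c^nY=F_1X,\]
and prove that $Y\to\bbF$ is a weak equivalence. We first enlarge $Y$ to a multisimplicial set $Z$ that surjects onto $\bbF$, and find out which arrays become equal. We then compare $Y$ and $\bbF$ one cone at a time.

For $x\in X_m$ and $b\in\bfP[m]$, the Eilenberg--Zilber Lemma writes the face $x|_b$ uniquely as $s_b^*x_b$, with $x_b$ nondegenerate and $s_b\co b\to[r]$ a monotone surjection. Call $r$ the \emph{rank} $\rk b$. If $b\subseteq e$, uniqueness gives $x_b=(x_e)_{s_eb}$. Hence $\rk b\leq\rk e$, and
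\begin{equation}\label{rank}
\text{if $b\subseteq e$ and $\rk b=\rk e$, then $x_b=x_e$ and $s_b=s_e|_b$.}
\end{equation}

We have $Y=\colim_{\Delta[m]\to X}\bbD\bfP[m]$. Define also
\[Y^+=\colim_{\Delta[m]\to X}\bfP[m]^{\boxtimes n}\]
in $\SSet^n$. An array of $Y^+$ has presentations $(x;a)=(x;a^1,\dots,a^n)$, where $x\in X_m$ and $a$ is an array of $\bfP[m]^{\boxtimes n}$, subject to the identifications $(\alpha^*x;a)=(x;\alpha a)$. A presentation is \emph{reduced} if $x$ is nondegenerate and the union of the entries is $[m]$. If $e$ is the union of the entries of $a$, then $(x_e;s_ea)$ is a reduced presentation of $(x;a)$, and it is invariant under the identifications. So each array has exactly one reduced presentation.

The same argument identifies $Y$ with the subobject of $Y^+$ of arrays that have a presentation, equivalently a reduced one, whose entries form a chain. Ranks of entries and of unions of entries do not depend on the presentation. An array has the same union of entries as its last vertex, so its reduced presentation restricts to those of its last faces and last vertex.

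\begin{defn}
Let $Z\subseteq Y^+$ consist of the arrays all of whose vertices lie in $Y$. In a reduced presentation with $x\in X_m$, we write $w$ for the subset $[m]$, and $S$ for the set of directions in which $w$ is an entry.
\end{defn}

\begin{lem}\label{Z}
Let $\theta=(x;a)$ be an array of $Z$.
\begin{enumerate}
\item The rank of a union of entries is the largest of their ranks.
\end{enumerate}
If the presentation is reduced, then moreover:
\begin{enumerate}
\setcounter{enumi}{1}
\item $S$ is nonempty, and the union of the entries other than $w$ is not $w$.
\item If $i\in S$, the entries in the directions other than $i$ form a chain, and they are determined by the vertices of $\theta$.
\item If all entries in some direction are $w$, then $\theta\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The entries in one direction are nested, so in (i) we may assume that they all belong to one vertex. That vertex has a presentation by a chain, for which (i) is clear. Part (ii) follows, since $w$ is the only subset of rank $m$. A vertex of $\theta$ that has $w$ in direction $i$ is already reduced. Its entries are thus determined by it and form a chain. This gives (iii), and (iv) follows.
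\end{proof}

\begin{lem}\label{phi}
The canonical map $Y\to\bbF$ extends to a map $\varphi\co Z\to\bbF$.
\end{lem}
\begin{proof}
Let $Z_m\subseteq Z$ be the subobject of arrays whose reduced presentation has $\dim x\leq m$. Then $Z_0\subseteq Y$. Suppose that $\varphi$ is defined on $Y\cup Z_{m-1}$, and let $\theta=(x;a)\in Z$ be reduced with $\dim x=m\geq1$.

By Lemma \ref{Z}(ii) we can choose a nonempty $e\neq w$ containing all entries other than $w$. Let $\theta^e$ be obtained by inserting $e$ before the first $w$ in each direction of $S$. Cut $\theta^e$ at the inserted entries into $2^{|S|}$ overlapping blocks. A block with entries $(e,w,\dots,w)$ in some direction of $S$ lies in $Y$, by Lemma \ref{Z}(iii). The remaining block, which we call the lowest, has its entries contained in $e$. Each of its vertices is a vertex of $\theta$ or of another block, so it lies in $Z_{m-1}$. The images of the blocks glue to an array of $\bbF$. Define $\varphi\theta$ by deleting the inserted positions from it. If $\theta\in Y$ then $\theta^e\in Y$, and we recover the given value.

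If $\theta\notin Y$ there is a least choice of $e$. To prove independence of the choice it is therefore enough to compare $e\subseteq e'$. Insert both, cut at $e'$, and glue as before to an array $\Theta$ of $\bbF$. Deleting the positions of $e$ gives the array built from $e'$. Deleting those of $e'$ gives the array built from $e$, for the following reason. The lowest block of $\theta^e$ is a face of the new lowest block. Every other block of $\theta^e$ is a face of a subarray with entries $(e,e',w,\dots,w)$ in some direction of $S$. That subarray lies in $Y$, and $\Theta$ restricts to its image by uniqueness of gluing.

Finally let $\alpha$ be a multisimplicial operator. If $w$ occurs in $\alpha^*a$, then $(\alpha^*\theta)^e$ comes from $\theta^e$ by an operator that carries blocks into blocks. If not, $\alpha^*\theta$ comes from the lowest block. In both cases $\varphi\alpha^*\theta=\alpha^*\varphi\theta$.
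\end{proof}

\begin{notation}
Single out a direction, and write an array of degree $(l,q)$ as $(x;b_0,\dots,b_l\mid y)$. Its \emph{trace} is $(x;b_0,\dots,b_l\mid v)$, where $v$ is the last vertex of $y$. For $l=1$ we speak of its source and target. The \emph{rank} of $(x;b\mid y)$ is $\rk b$. We call $(x;b\mid y)$ \emph{low} if $\rk b$ is at most the largest rank of an entry of $y$, and \emph{high} otherwise. These notions depend only on the last vertex. By Lemma \ref{colimits}(i) they apply to the objects of the category $\bbF_{\bullet,q}$ as well.
\end{notation}

\begin{lem}\label{rigid}
Let $\theta,\theta'\in Y^+$ have degree $(1,q)$ and the same target. Suppose that this target and both traces lie in $Z$, and that one of the following holds.
\begin{enumerate}
\item The traces have the same image under $\varphi$.
\item The traces have the same source, and it is low.
\end{enumerate}
Then $\theta$ and $\theta'$ have the same source. If it lies in $Z$, then $\varphi\theta=\varphi\theta'$.
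\end{lem}
\begin{proof}
The reduced presentations have the form $(x;b,d\mid y)$ and $(x;b',d\mid y)$. Under either hypothesis $(x;b\mid v)=(x;b'\mid v)$. If $w$ occurs in $y$, these two vertices are reduced, so $b=b'$ and $\theta=\theta'$.

Otherwise $d=w$, and the entries of $y$ form a chain with largest member $t\neq w$. Put $e=b\cup t$ and $e'=b'\cup t$. Lemma \ref{Z}(i), applied to the trace, gives $\rk e=\max(\rk b,\rk t)$, and likewise for $e'$. The array $(x;e,w\mid y)$ lies in $Y$. So whenever the source of $\theta$ is in $Z$,
\begin{equation}\label{factor}
\varphi\theta=\varphi(x;e,w\mid y)\circ\varphi(x;b,e\mid y).
\end{equation}
This applies in particular to the trace.

\emph{Low source.} Here $\rk e=\rk t$. By \eqref{rank}, the reduced presentation of $(x;b,e\mid y)$ is $(x_t;s_eb,s_tt\mid s_ty)$. The set $s_eb$ can be read off from the vertex $(x;b\mid v)=(x_t;s_eb\mid s_tv)$. Hence $(x;b,e\mid y)=(x;b',e'\mid y)$, and in particular the sources agree. Also $(x;t,e\mid y)$ is degenerate, so that
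\begin{equation}\label{lowfactor}
\varphi(x;e,w\mid y)=\varphi(x;t,w\mid y),
\end{equation}
and likewise for $e'$. Now \eqref{factor} gives the claim.

\emph{High source.} Here hypothesis (i) holds, and $\rk e=\rk b$, so $(x;b,e\mid y)$ is degenerate. Replacing $b,b'$ by $e,e'$ changes neither the sources nor the images under $\varphi$. We may thus assume that $\theta,\theta'\in Y$.

We use a lifting property of the trace $Y_{\bullet,q}\to Y_{\bullet,0}$. Let $\sigma=(\bar x;b_0,\dots,b_l\mid\bar v)$ be a reduced simplex of $Y_{\bullet,0}$ whose first vertex is high. Then $b_0$ contains all entries of $\bar v$. A lift of the last vertex of $\sigma$ to $Y_{0,q}$ has the form $(\bar x;b_l\mid\bar y)$, and it extends to exactly one lift of $\sigma$, namely $(\bar x;b_0,\dots,b_l\mid\bar y)$. Consequently a directed edge path starting at a high vertex, all of whose vertices are then high, has a unique lift with prescribed end.

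By Lemma \ref{colimits}(i), the two traces are equal in $c(Y_{\bullet,0})$. So they are connected by a finite sequence of moves on directed edge paths with fixed ends. Each move inserts or deletes a degenerate edge, or passes across a $2$-simplex. Lift all these paths so that they end at the common target of $\theta$ and $\theta'$. By the lifting property each move lifts to a move of the same kind. Therefore $\theta$ and $\theta'$ have the same source and are equal in $c(Y_{\bullet,q})$, hence in $\bbF_{\bullet,q}$.
\end{proof}

\begin{lem}\label{onto}
\begin{enumerate}
\item Let $\theta\in Z_{l,q}$ and $g\in Z_{0,q}$, and suppose that $g$ and the last face of $\theta$ have the same image under $\varphi$. Then there is $\bar\theta\in Z_{l,q}$ with last face $g$ and $\varphi\bar\theta=\varphi\theta$.
\item The map $\varphi\co Z\to\bbF$ is surjective in every degree.
\end{enumerate}
\end{lem}
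\begin{proof}
Number the distinguished direction $1$.

(i) The arrays $\theta$ and $g$ have the same last vertex. Their reduced presentations are therefore $(x;a^1,a^2,\dots,a^n)$ and $(x;a^1_l,\bar a^2,\dots,\bar a^n)$, with the same set $S$. Put $\bar\theta=(x;a^1,\bar a^2,\dots,\bar a^n)$. By Lemma \ref{Z}(iii), we have $\bar a^j=a^j$ unless $S=\{j\}$.

Suppose that $S=\{j\}$ with $j\neq1$, and now single out direction $j$. Then $\theta$ and $\bar\theta$ have the same last face. Their traces are those of the last $1$-face of $\theta$ and of $g$, so they lie in $Z$ and have the same image. Apply Lemma \ref{rigid}(i) to the consecutive arrows in direction $j$, starting with the last. We find that $\bar\theta$ has the same vertices as $\theta$, so lies in $Z$, and that corresponding arrows have equal images. Hence $\varphi\bar\theta=\varphi\theta$.

(ii) It suffices to show that the image is closed under gluing in each direction. It is then an $n$-fold subcategory of $c^nY$ through which $Y$ factors, and so is all of $c^nY$.

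Suppose that $\varphi\theta$ ends where $\varphi\theta'$ begins, with $\theta'=(x;b_0,\dots,b_r\mid y)$. By (i) we may assume that the last face of $\theta$ is $(x;b_0\mid y)$. Let $e$ be the union of $b_0$ and the entries of $y$. Then $\theta=(x_e;d_0,\dots,d_l\mid s_ey)$ with $d_l=s_eb_0$. Put $\tilde d_i=b_0\cap s_e^{-1}(d_i)$, so that $s_e\tilde d_i=d_i$ and $\tilde d_l=b_0$. The array
\[(x;\tilde d_0,\dots,\tilde d_{l-1},b_0,\dots,b_r\mid y)\]
restricts to $\theta$ and to $\theta'$. It lies in $Z$, and its image is the required glued array.
\end{proof}

\begin{lem}\label{links}
Let $g=(x;w\mid y)\in Y_{0,q}$ be reduced, with $\dim x=m$. Let $A_y$ be the poset of those $b\in\bfP[m]\setminus\{w\}$ that are comparable with all entries of $y$. Let $E_g$ be the full subcategory of $\bbF_{\bullet,q}/\varphi g$ on the arrows whose source has rank less than $m$. Then
\[A_y\longrightarrow E_g,\qquad b\mapsto\varphi(x;b,w\mid y),\]
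is a weak equivalence.
\end{lem}
\begin{proof}
By Lemma \ref{onto}, for $h\in Z_{0,q}$ every arrow with target $\varphi h$ is the image of an array of $Z$ with target $h$. If $y$ has an entry other than $w$, let $t$ be the largest such entry. In that case the inclusions $b\subseteq b\cup t\supseteq t$ contract $A_y$.

Suppose first that $w$ occurs in $y$. Then every $(x;b\mid y)$ is reduced, and $b$ is determined by its last vertex. It follows that $E_g$ is the poset of all $b\neq w$ with $(x;b\mid y)\in Z$. If all entries of $y$ are $w$, this poset equals $A_y$. Otherwise the same inclusions contract it, since $b\cup t\neq w$ by Lemma \ref{Z}(ii).

Now suppose that $w$ does not occur in $y$. Since $n\geq2$, the entry $t$ exists, and we must show that $E_g$ is contractible. Call an object of $E_g$ low or high according to its source. There is no morphism from a high object to a low one. By Lemma \ref{rigid}(ii), there is at most one morphism from a low object to any given object.

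Consider the low object $u=\varphi(x;t,w\mid y)$. Every low object maps to $u$, by \eqref{factor} and \eqref{lowfactor}. Every high object equals $\varphi(x;e,w\mid y)$ for some $e\supseteq t$, and so receives a morphism from $u$. Let $R$ fix the high objects and their morphisms, and send all low objects to $u$. By the uniqueness just noted, $R$ extends to an endofunctor of $E_g$, and there are natural transformations $1\Rightarrow R\Leftarrow u$. Thus $E_g$ is contractible.
\end{proof}

\begin{thm}\label{unit}
For $n\geq2$ and every simplicial set $X$, the map $\delta_!\Sd X\to c^n\delta_!\Sd X$ is a weak equivalence. The unit and counit of $F_1\dashv G_1$ are weak equivalences.
\end{thm}
\begin{proof}
For a tuple of integers $\mu=(\mu_1,\dots,\mu_n)$, let $Y^\mu\subseteq Y$ and $\bbF^\mu\subseteq\bbF$ consist of the arrays whose entries in direction $i$ have rank at most $\mu_i$, for all $i$. Both are empty for $\mu=(-1,\dots,-1)$. Pass from $(m-1,\dots,m-1)$ to $(m,\dots,m)$ by raising one coordinate at a time. Consider one such step $\nu<\mu$, single out the direction that is raised, and fix $q$.

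The vertices of $Y^\mu_{\bullet,q}$ outside $Y^\nu_{\bullet,q}$ are reduced arrays $g=(x;w\mid y)$ with $\dim x=m$. By Lemmas \ref{Z} and \ref{onto}, the map $\varphi$ takes them bijectively to the objects of $\bbF^\mu_{\bullet,q}$ outside $\bbF^\nu_{\bullet,q}$. An arrow between two such objects has the form $\varphi(x;b,w\mid y)$ with $\rk b=m$, so it is an identity. Since rank does not decrease along arrows, no other arrow of $\bbF^\mu_{\bullet,q}$ starts at such an object.

Thus $\bbF^\mu_{\bullet,q}$ arises from $\bbF^\nu_{\bullet,q}$ by attaching, for each $g$, a cone along $E_g$. Likewise $Y^\mu_{\bullet,q}$ arises from $Y^\nu_{\bullet,q}$ by attaching, for each $g$, a cone along $A_y$. By Lemma \ref{links} and the Gluing Lemma, the square
\[\xymatrix{Y^\nu\ar[r]\ar[d]&Y^\mu\ar[d]\\ \bbF^\nu\ar[r]&\bbF^\mu}\]
is a homotopy pushout for each $q$, and hence a homotopy pushout. By induction all maps $Y^\mu\to\bbF^\mu$ in the sequence are weak equivalences, and so is their colimit $Y\to\bbF$.

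The unit is the composite of weak equivalences
\[X\to\Ex\Sd X\to\Ex\delta^*Y\to\Ex\delta^*\bbF.\]
The triangle identity then gives the statement for the counit.
\end{proof}

\section{Chamber Systems and the Quillen Equivalence}\label{sec:chamber}

In this section $n\geq3$. We transfer the model structure of $\SSet$, with one subdivision, to a reflective subcategory of $\nFold$. We then extend the result to all $n$-fold categories.

\begin{defn}[Tits \cite{Ti}]
A \emph{chamber system} of rank $n$ is a set $C$ of \emph{chambers} with equivalence relations $\sim_1,\dots,\sim_n$. Morphisms preserve each relation. We write $\Ch$ for their category.
\end{defn}

We regard $C$ as the $n$-fold category whose arrays are the functions $f\co\prod_i[p_i]\to C$ such that $f(u)\sim_if(u')$ whenever $u$ and $u'$ differ only in coordinate $i$. Each $C_{\bullet,q}$ is an equivalence relation, so its components are contractible. In this way $\Ch$ is a full subcategory of $\nFold$, closed under filtered colimits. Its reflector $\pi$ sends $\bbB$ to its set of objects, with $\sim_i$ generated by the arrows in direction $i$.

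For a poset $P$, let $\hD^nP$ be the set of $n$-tuples of pairwise comparable elements, where two tuples are $\sim_i$-related if they agree outside position $i$. An array of $\hD^nP$ is an $n$-tuple of sequences in $P$, \emph{not necessarily monotone}, such that entries in different directions are comparable. We have $\pi\bbD P=\hD^nP$, since two related tuples are joined by way of the tuple that repeats another coordinate in position $i$.

Fix $m$, and put $P=\bfP[m]$, $w=[m]$ and $A=P\setminus\{w\}$. For an array $y$ of $\hD^{n-1}P$, let $A_y$ again be the set of elements of $A$ comparable with all its entries. The next lemma is where the third direction enters.

\begin{lem}\label{three}
If $A_y$ is empty, then in some direction all entries of $y$ equal $w$.
\end{lem}
\begin{proof}
Suppose not. Choose an entry $e\neq w$ of largest cardinality, say in direction $i$. Let $\mathcal S$ be the set of entries other than $w$ in the remaining directions of $y$. It is nonempty because $n-1\geq2$. Each member of $\mathcal S$ is comparable with $e$, hence contained in $e$. So $b=\bigcup\mathcal S$ lies in $A$. An entry in direction $i$ either contains all members of $\mathcal S$ or is contained in one of them. In both cases it is comparable with $b$. Thus $b\in A_y$, a contradiction.
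\end{proof}

\begin{prop}\label{chamberflat}
The inclusion $\hD^nA\to\hD^nP$ is flat in $\Ch$.
\end{prop}
\begin{proof}
Let $C'$ be its pushout along $\hD^nA\to C$. The chambers of $C'$ are those of $C$ and the tuples containing $w$. Its set of $\sim_i$-classes is the pushout of the sets of $\sim_i$-classes. A $\sim_i$-class of $\hD^nP$ consists of the tuples $(b\mid v)$ for a fixed $(n-1)$-tuple $v$. If $w$ does not occur in $v$, it is one class of $\hD^nA$ together with $(w\mid v)$. If $w$ occurs in $v$, it is disjoint from $\hD^nA$. Hence $C$ carries the relations induced from $C'$, and
\begin{equation}\label{class}
\begin{minipage}{0.8\textwidth}
if a tuple has $w$ in a position other than $i$, then its $\sim_i$-class in $C'$ is its $\sim_i$-class in $\hD^nP$.
\end{minipage}
\end{equation}

Let $C^j\subseteq C'$ consist of $C$ and the tuples with no $w$ after position $j$, with the induced relations. Define $H^j\subseteq\hD^nP$ in the same way. It suffices to prove that
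\begin{equation}\label{step}
\vcenter{\xymatrix{H^{j-1}\ar[r]\ar[d]&H^j\ar[d]\\ C^{j-1}\ar[r]&C^j}}
\end{equation}
is a homotopy pushout for $1\leq j\leq n$. Single out direction $j$ and fix $q$. The four resulting simplicial sets have contractible components, and both horizontal maps are injective on components. We show that they add the same components.

By \eqref{class}, an array of degree $(0,q)$ in $C^j$ either lies in $C^{j-1}$ or has the form $(w\mid y)$. Here $y$ is an array of $\hD^{n-1}P$ with no $w$ in the directions after $j$. The same arrays $(w\mid y)$ make up the difference between $H^j$ and $H^{j-1}$. If there is some $b\in A_y$, then $(w\mid y)$ is related to the array $(b\mid y)$ of $H^{j-1}$. It gives no new component in either row.

Suppose that $A_y$ is empty. By Lemma \ref{three}, all entries of $y$ in some direction $i_0$ are $w$. Let $f$ be an array of $C'$ in the component of $(w\mid y)$. By \eqref{class} for $\sim_j$, its chambers are $f(u)=(b_u\mid y(u))$ with $b_u\in P$. Fix the $i_0$-coordinate of $u$. By \eqref{class} for the relations $\sim_i$ with $i\neq i_0,j$, the element $b_u$ is independent of the other coordinates. It is therefore comparable with all entries of $y$, which forces $b_u=w$. So $(w\mid y)$ is alone in its component of $C^j_{\bullet,q}$, and the same argument applies to $H^j_{\bullet,q}$.

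Up to homotopy, both rows of \eqref{step} thus adjoin one isolated point for each $y$ with $A_y=\emptyset$. The square is a homotopy pushout for each $q$, as required.
\end{proof}

\begin{thm}\label{chambermodel}
For $n\geq3$, the category $\Ch$ has a proper combinatorial model structure whose weak equivalences and fibrations are created by $\Ex\delta^*$. The adjunction $\pi F_1\dashv\Ex\delta^*$ is a Quillen equivalence.
\end{thm}
\begin{proof}
The map $\pi F_1\partial\Delta[m]\to\pi F_1\Delta[m]$ is the flat inclusion of Proposition \ref{chamberflat}. Consider the projection $\hD^nP\to[0]\boxtimes\hD^{n-1}P$. In the first direction, its fibre over each $y$ is a contractible groupoid; it is nonempty because it contains $(w\mid y)$. So the projection is a weak equivalence. Repeating this shows that $\hD^nP$ is weakly contractible. Now apply Proposition \ref{transfer}.
\end{proof}

To return to $\nFold$ we need $\pi$ to preserve certain pullbacks, as in the theory of semi-left-exact reflections of Cassidy--H\'ebert--Kelly \cite{CHK}.

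\begin{lem}\label{pullback}
Let $\bbB$ be an $n$-fold category and $p\co C\to\pi\bbB$ a fibration in $\Ch$. Then $\pi(\bbB\times_{\pi\bbB}C)\to C$ is an isomorphism.
\end{lem}
\begin{proof}
Let $I_i$ consist of two chambers $0,1$ related only by $\sim_i$. The inclusion $\{0\}\to I_i$ is a retract of the image under $\pi F_1$ of $\{0\}\to\Delta[1]$. Indeed, embed $I_i$ in $\hD^n\bfP[1]$ as the tuples with $\{0\}$ or $\{0,1\}$ in position $i$ and $\{0\}$ elsewhere. Retract by sending a tuple to $0$ exactly when its $i$-th coordinate is $\{0\}$. So $p$ lifts against $\{0\}\to I_i$. In other words, it maps each $\sim_i$-class onto a $\sim_i$-class.

The objects of the pullback are the chambers of $C$. Suppose $z\sim_iz'$. Join $pz$ to $pz'$ by a nonempty zigzag of arrows of $\bbB$ in direction $i$, and lift its intermediate objects to the class of $z$. This gives a zigzag from $z$ to $z'$ in the pullback.
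\end{proof}

\begin{thm}\label{QE}
For $n\geq3$, there is a proper combinatorial model structure on $\nFold$ for which $F_1\dashv G_1$ is a Quillen equivalence. A morphism $f$ is a weak equivalence or a cofibration in it exactly when $\pi f$ is one in $\Ch$.
\end{thm}
\begin{proof}
Call $f\co\bbB\to\bbB'$ a fibration if $\pi f$ is a fibration and $\bbB\to\bbB'\times_{\pi\bbB'}\pi\bbB$ is an isomorphism. The retract and two-out-of-three axioms are immediate. A lifting problem against such an $f$ is equivalent, by adjunction, to its image under $\pi$. This gives both lifting axioms. Each of the two factorizations $\pi\bbB\to C\to\pi\bbB'$ of an arbitrary $\pi f$ gives a factorization
\[\bbB\longrightarrow\bbB'\times_{\pi\bbB'}C\longrightarrow\bbB'\]
of the same type, by Lemma \ref{pullback}. So we have a model structure.

The functor $\pi$ preserves pushouts, and by Lemma \ref{pullback} it preserves pullbacks along fibrations. Properness is therefore inherited from $\Ch$. Makkai and Rosick\'y \cite[Remark 3.8]{MR} prove that, under a colimit preserving functor between locally presentable categories, the preimage of a cofibrantly generated class is cofibrantly generated. Applied to cofibrations and acyclic cofibrations, this shows that the structure is combinatorial.

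The left Quillen functor $\pi$ creates weak equivalences and has an invertible counit, so it is a Quillen equivalence. Since $\pi F_1$ is left Quillen, so is $F_1$. Since $\pi F_1$ and $\pi$ are Quillen equivalences, so is $F_1$.
\end{proof}

\section{Sharpness of the Three Ranges}\label{sec:sharp}

It remains to prove the negative entries of the table. We first bound the homotopy groups of $G_k\bbB$ when it is a Kan complex, and then exhibit a bad pushout. Put $S^m=\Delta[m]/\partial\Delta[m]$.

\begin{prop}\label{collapse}
Suppose that $k=0$ and $m\geq3n$, or that $k=n=1$ and $m\geq2$. Then $F_kS^m$ is weakly contractible. If $G_k\bbB$ is a Kan complex, then its $m$-th homotopy groups vanish.
\end{prop}
\begin{proof}
An $n$-fold category is $2$-coskeletal in each direction. So $c^nY$ depends only on the restriction of $Y$ to the degrees with all $p_i\leq2$. An array of such a degree has at most $3n$ entries. Hence for $m\geq3n$ the inclusion $\delta_!\partial\Delta[m]\to\delta_!\Delta[m]$ is bijective in these degrees, and $F_0S^m$ is a point. For $k=n=1$, the category $F_1S^m$ is obtained from $\bfP[m]$ by collapsing the poset of proper subsets. That poset is connected for $m\geq2$, so the result is $[1]$.

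If $G_k\bbB$ is Kan, every element of $\pi_m$ is represented by a map $S^m\to G_k\bbB$. Such a map factors through $G_kF_kS^m$.
\end{proof}

For double categories $F_1S^m$ is a sphere, by Theorem \ref{unit}, and a different argument is needed. The conclusion is a double categorical analogue of the result of \cite{LTW} recalled in the Introduction. For another extension condition that leads to $2$-types, see \cite{CHR}.

\begin{prop}\label{twotype}
Let $n=2$. If $G_1\bbB$ is a Kan complex, then its $m$-th homotopy groups vanish for $m\geq3$.
\end{prop}
\begin{proof}
For $p=0,1$, let $\bbB_p$ be the category in the second direction at degree $p$ in the first. We first show that $\Ex\bbB_p$ is Kan.

We must extend a functor into $\bbB_p$ from the face poset of a horn $\Lambda^j[r]$ to $\bfP[r]$. It suffices to find a cocone on it. Because of the inclusions $b\subseteq b\cup\{j\}$, it even suffices to find a cocone on its restriction $h$ to the faces containing $j$. These form a copy $Q$ of the poset of proper subsets of an $r$-element set. View $h$ as a double functor $[p]\boxtimes Q\to\bbB$.

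Let $H$ be the face poset of $\Lambda^0[r+p]$, and put $a_i=\{0,\dots,i\}$. Identify $Q$ with the up-closed subposet $\{b\in H\mid b\supseteq a_p\}$. Let $\rho\co H\to Q$ be the retraction sending all other elements to $a_p$. Let $\lambda\co H\to[p]$ be constant if $p=0$, and the characteristic function of $Q$ if $p=1$. By hypothesis,
\[\bbD H\xrightarrow{\ \lambda\boxtimes\rho\ }[p]\boxtimes Q\xrightarrow{\ h\ }\bbB\]
extends to $\bbD\bfP[r+p]$. The restriction of an extension to $\{a_0,a_p\}\boxtimes\{b\mid b\supseteq a_p\}$ is the desired cocone.

By Proposition \ref{collapse}, the categories $\bbB_0$ and $\bbB_1$ are $1$-types. Equivalently, the maps $\bbB_p\to\Pi\bbB_p$ to their fundamental groupoids are weak equivalences.

Now let $m\geq3$, and put $P=\bfP[m]$, $w=[m]$ and $A=P\setminus\{w\}$. An element of $\pi_mG_1\bbB$ corresponds to a map of bisimplicial sets
\[f\co\delta_!\Sd S^m=\bbD P/\bbD A\longrightarrow\bbB.\]
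It is enough to show that $f$ is zero on $\pi_m$. Let $D\subseteq\bbD P$ be the part whose entries in the second direction lie in $A$. Over a simplex $y$ of $A$, its category in the first direction is $A_y\cup\{w\}$. Since $A_y$ is connected and $f$ is constant on it, $f$ takes all arrows $b\to w$ with $b\in A_y$ to the same arrow. Hence $f|_D$ factors through the quotient map
\[D\longrightarrow K:=([1]\boxtimes A)/(\{0\}\boxtimes A),\]
and $f$ factors through the bisimplicial pushout $M=K\amalg_D\bbD P$.

The inclusions $\{w\}\boxtimes A\to D$ and $\{w\}\boxtimes P\to\bbD P$ are weak equivalences, since in the first direction they pick a terminal object in each component. So
\[T:=K\amalg_{\{w\}\boxtimes A}(\{w\}\boxtimes P)\longrightarrow M\]
is a weak equivalence. The diagonal of $T$ is the double mapping cylinder of $*\leftarrow A\to P$. Its map to $\delta^*\bbB$ factors through the double mapping cylinder $\Gamma$ of the source and target functors $\bbB_0\leftarrow\bbB_1\to\bbB_0$, by a map of spans.

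Apply $\Pi$ to both spans. This does not change the weak homotopy type of $\Gamma$. It turns the first span into a span of contractible groupoids, because $A\simeq S^{m-1}$ is simply connected. Therefore $\delta^*T\to\Gamma$ is zero on homotopy groups, and so is $f$.
\end{proof}

\begin{prop}\label{badpushout}
For every $n\geq1$, some pushout of $F_1\Lambda^0[2]\to F_1\Delta[2]$ in $\nFold$ is not a weak equivalence.
\end{prop}
\begin{proof}
Let $\bfC$ be the category generated by arrows $u,u'\co x\to o$ and $f_i\co o\to b_i$ for $i=1,2$, subject to $f_iu=f_iu'$. Its nerve is the union of two cones on the circle $x\rightrightarrows o$, so it is a $2$-sphere. Put $\bbB=\bfC\boxtimes[0]\boxtimes\dots\boxtimes[0]$.

Map the face poset $H$ of $\Lambda^0[2]$ to $\bfC$ by sending $\{0\}$ to $o$, sending $\{i\}$ and $\{0,i\}$ to $b_i$, and sending $\{0\}\subset\{0,i\}$ to $f_i$. Applying this to the first coordinate gives $\bbD H\to\bbB$. Let $\bbB'$ be the pushout of $\bbD H\to\bbD\bfP[2]$ along it.

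The objects $(b,\{0\},\dots,\{0\})$ with $0\in b$ form a commutative square in the first direction of $\bbD\bfP[2]$. Its image completes $f_1,f_2$ to a commutative square in $\bbB'_{\bullet,0}$. Thus $\bfC\to\bbB'_{\bullet,0}$ has a cocone, and is null-homotopic. The map $\bfC=\delta^*\bbB\to\delta^*\bbB'$ factors through it, and so is not a weak equivalence.
\end{proof}

All entries of the table are now available.

\begin{thm}\label{summary}
Let $n\geq1$ and $k\geq0$, and let $F_k\dashv G_k$ be the adjunction \eqref{adjunction}, with the usual model structure on $\SSet$.
\begin{enumerate}
\item There is a model structure on $\nFold$ that has the diagonal weak equivalences and makes $F_k$ left Quillen if and only if $k\geq2$. In that case the transferred model structure exists, is proper and combinatorial, and makes $F_k\dashv G_k$ a Quillen equivalence.
\item There is a model structure on $\nFold$, with any class of weak equivalences, that makes $F_k\dashv G_k$ a Quillen equivalence if and only if $k\geq2$, or $k=1$ and $n\geq3$. It can then be chosen proper and combinatorial.
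\item The unit and counit of $F_k\dashv G_k$ are weak equivalences, in the diagonal sense, if and only if $k\geq2$, or $k=1$ and $n\geq2$.
\end{enumerate}
\end{thm}
\begin{proof}
The positive statements are Theorems \ref{proper}, \ref{QE} and \ref{unit}. We check the converses.

(i) For $k=1$, Proposition \ref{badpushout} would give an acyclic cofibration that is not a weak equivalence. For $k=0$, place a poset with the homotopy type of $S^{3n}$ in the first direction. A fibrant replacement $\bbB$ of it would have $G_0\bbB$ Kan with nonzero $\pi_{3n}$, contrary to Proposition \ref{collapse}.

(ii) Given such a Quillen equivalence, every simplicial set is weakly equivalent to $G_k\bbB$ for some fibrant $\bbB$, and $G_k\bbB$ is then Kan. Proposition \ref{collapse} excludes this for $k=0$ and for $k=n=1$. Proposition \ref{twotype} excludes it for $k=1$ and $n=2$.

(iii) If $k=0$ or $k=n=1$, Proposition \ref{collapse} shows that the unit at $S^m$ is not a weak equivalence for large $m$.
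\end{proof}

\end{document}
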